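\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem*{remarks}{Remarks}
\newcommand{\Rp}{\mathbb{R}^{n+}}
\newcommand{\Zp}{\mathbb{Z}^{n+}}
\newcommand{\usimp}{\mathfrak{S}}
\newcommand{\tF}{\widetilde F}
\newcommand{\tK}{\widetilde K}
\allowdisplaybreaks

\begin{document}

\title[Market weights with unequal volatilities]{Market weights under volatility-stabilized models with unequal volatilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the law of the market weights in a volatility-stabilized market in which every stock has its own growth and volatility parameters, both at fixed times and when an arbitrary positively weighted index first reaches a given level. The second problem asks where independent Bessel-square processes, of arbitrary nonnegative dimensions and running at arbitrary speeds, hit the oblique face of the unit simplex. From either side the answer is a mixture of Dirichlet distributions. The mixing law is that of a vector of independent linear birth and death chains at the moment when its sum meets an independent death process, and we give a geometrically convergent series for it. Pal's formula is the case of equal speeds. The harmonic measure of an ellipsoid is another special case.
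\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In the volatility-stabilized market (VSM) models of Fernholz and Karatzas \cite{FK}, the growth rate and the variance of a stock are inversely proportional to its share of the market. Pal \cite{Pal} let the growth constant depend on the stock. We let the variance constant depend on it as well. Throughout, $|y|$ is the sum of the coordinates of a vector $y$. Other vector notation is collected in Section~\ref{notation}.

\begin{defn}
Let $\delta_i\ge0$ and $v_i>0$ for $i=1,\dots,n$, and put $d=|\delta|$. The model $V(\delta;v)$ is the nonnegative solution of
\begin{equation}\label{vsm}
dX_i(t)=\frac{v_i\delta_i}{2}S(t)\,dt+\sqrt{v_iX_i(t)S(t)}\,dW_i(t),\qquad S=X_1+\dots+X_n,
\end{equation}
with $X(0)=x\ne0$, where $W$ is an $n$-dimensional Brownian motion. The market weights are $\mu_i=X_i/S$.
\end{defn}

Given $c_1,\dots,c_n>0$, consider the index $I=\sum_i c_iX_i$, which is the value of a buy-and-hold portfolio, and put
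\[
\varsigma_a=\inf\{t\ge0: I(t)=a\},\qquad \eta_i=c_iX_i/I .
\]
Since $\mu_i$ is proportional to $\eta_i/c_i$, it is the same thing to know $\mu$ or $\eta$.

The main result of \cite{Pal} concerns the case $v_i=c_i=1$, $\delta_i>0$, $d>1$ and $a>S(0)$. With $z=x/a$, it says that $\mu(\varsigma_a)$ has the law
\begin{equation}\label{pal}
(1-|z|)\sum_{k\in\Zp}\frac{\Gamma(2|k|+d)}{\Gamma(|k|+d)}\,\frac{z^k}{k!}\,(1+|z|)^{-2|k|-d}\,D_k ,
\end{equation}
where $D_k$ is the Dirichlet distribution with parameter $k+\delta$. The proof there uses a Kelvin transform. Another route uses the fact that $\mu$ is then a Wright--Fisher diffusion independent of $S$ \cite{Goia,Pal}. Neither tool applies when the products $c_iv_i$ are unequal. The difference is that between a ball and an ellipsoid.

In this article we remove all four restrictions. The law is still a combination of the same Dirichlet distributions, and the coefficients come from the following Markov chains, which are constructed in Section~\ref{chains}.

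\begin{defn}\label{defchain}
Fix $\delta$, speeds $\sigma_1,\dots,\sigma_n\ge1$ and $z\in\Rp$. Let $K_1,\dots,K_n$ and $N$ be independent Markov chains, indexed by $t\in\mathbb R$, with the jumps
\begin{align*}
K_i:&\quad j\to j+1\ \text{ at rate }(\sigma_i-1)(j+\delta_i),\qquad j\to j-1\ \text{ at rate }\sigma_ij,\\
N:&\quad m\to m-1\ \text{ at rate }(m+d-1)^+,\quad m\ge0.
\end{align*}
The state $-1$ is absorbing for $N$. The chains come down from infinity in such a way that $e^tK(t)\to z$ and $e^tN(t)\to1$ as $t\to-\infty$. For $|z|\ne1$ put
\[
T=\inf\{t\in\mathbb R:|K(t)|=N(t)\},\qquad w_z(k)=P(T<\infty,\ K(T)=k),\qquad
\omega_z=\sum_{k\in\Zp}w_z(k)D_k .
\]
\end{defn}

Our results are as follows.

\begin{prop}\label{market}
Let $X$ have the law $V(\delta;v)$, and let $a>0$ with $a\ne I(0)$. Put
\[
\sigma_i=\frac{c_iv_i}{\min_jc_jv_j},\qquad z_i=\frac{c_ix_i}{a}.
\]
Then
\[
P\bigl(\varsigma_a<\infty,\ \eta(\varsigma_a)\in\cdot\,\bigr)=\omega_z ,
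\]
except when $0<d<1$ and $a>I(0)$. In that case the market may collapse first, and the right-hand side is $\omega_z-p\,\omega_0$, where
\[
p=P(\varsigma_a=\infty)=\frac{\omega_z(\psi)-\psi(z)}{\omega_0(\psi)},\qquad
\psi(y)=\Bigl(\sum_i y_i/\sigma_i\Bigr)^{1-d}.
\]
\end{prop}

This is deduced from the main result of the paper, which is about Bessel-square (BESQ) processes. Requiring $\sigma_i\ge1$ in it only fixes the unit of time.

\begin{prop}\label{besq}
Let $n\ge1$, $\delta_i\ge0$ and $\sigma_i\ge1$. Let $Z_i(s)=Y_i(\sigma_is/2)$, where the $Y_i$ are independent BESQ processes of dimensions $2\delta_i$, and let $\tau=\inf\{s\ge0:|Z(s)|=1\}$. For every starting point $z\in\Rp$ with $|z|\ne1$,
\[
P_z\bigl(\tau<\infty,\ Z(\tau)\in\cdot\,\bigr)=\sum_{k\in\Zp}w_z(k)D_k .
\]
\end{prop}

The weights can be computed. Let $\mathcal K=\Zp$ if $d>1$, and $\mathcal K=\Zp\setminus\{0\}$ if $d\le1$. For $k\in\mathcal K$ put
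\begin{equation}\label{defg}
g_z(k)=\frac{\sigma^{-\delta}}{\Gamma(|k|+d)}\sum_{0\le j\le k}
\frac{\Gamma(|k|+|j|+d-1)}{(1+|z/\sigma|)^{|k|+|j|+d-1}}\,
\frac{(z/\sigma^2)^j}{j!}\,\frac{(j+\delta)_{k-j}}{(k-j)!}\,(1-1/\sigma)^{k-j},
\end{equation}
omitting the term $j=0$ if $d=0$. For $k,l\in\mathcal K$ put $M(k,l)=0$ if $|l|>|k|$, and otherwise
\begin{equation}\label{defM}
\begin{split}
M(k,l)={}&\frac{\Gamma(|k|+d)}{\Gamma(|l|+d)\,(|k|-|l|)!}\\
&\times\int_0^1r^{|k|-|l|}(1-r)^{|l|+d-2}
\prod_{i=1}^n[\theta^{l_i}]\frac{(\theta+\sigma_ir(1-\theta))^{k_i}}{(1+(\sigma_i-1)r(1-\theta))^{k_i+\delta_i}}\,dr,
\end{split}
\end{equation}
where $[\theta^{l_i}]$ extracts a Taylor coefficient. The matrix $M$ is block triangular, with finite blocks indexed by $|k|$.

\begin{prop}\label{weights}
The diagonal blocks of $M$ are invertible. If $M^{-1}$ is its block triangular inverse, then for $|z|\ne1$
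\begin{equation}\label{series}
w_z(l)=\sum_{k\in\mathcal K:\,|k|\ge|l|}g_z(k)M^{-1}(k,l),\qquad l\in\mathcal K .
\end{equation}
There are $C<\infty$ and $\varrho<1$, depending only on $|z|$, $d$ and $\max_i\sigma_i$, such that
\begin{equation}\label{tail}
\sum_{|k|=m}\ \sum_{l\in\mathcal K}\bigl|g_z(k)M^{-1}(k,l)\bigr|\le C\varrho^m,\qquad m\ge2 .
\end{equation}
If $0<d\le1$, then $w_z(0)=1-\sum_{l\ne0}w_z(l)$. If $d=0$, then $w_z(0)=0$.
\end{prop}

The chain $K$ also describes the market at fixed times. Choose the unit of time so that $\min_iv_i=1$. Let $\tK$ be the chain on $\Zp$ with the jumps
\begin{equation}\label{rates}
\begin{aligned}
k\to k+e_i&\quad\text{at rate }\tfrac12(|k|+d-1)(v_i-1)(k_i+\delta_i),\\
k\to k-e_i&\quad\text{at rate }\tfrac12(|k|+d-1)v_ik_i,
\end{aligned}
\end{equation}
except that for $d<1$ the rate of $0\to e_i$ is $\frac12(1-d)(\max_jv_j-v_i)\delta_i$. We start it from infinity as follows. Take $K$ with $\sigma=v$ and $z=\mu(0)$. Run it on the clock $\int_{-\infty}^t2(|K(r)|+d-1)^{-1}dr$ until $|K|$ first equals $1$, and then continue with the rates just given.

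\begin{prop}\label{fixed}
Under $V(\delta;v)$, for every $t>0$,
\[
P(\mu(t)\in\cdot\,)=\sum_{k\in\Zp}P\bigl(\tK(t)=k\bigr)D_k .
\]
\end{prop}

\begin{remarks}
(i) When all $\sigma_i=1$ there are no births. Section~\ref{equal} then recovers \eqref{pal} and extends it to all $\delta_i\ge0$ and to levels below $S(0)$. That case is also within reach of the Wright--Fisher transition function \cite{EG,Gr,Tav} and its inverse Gaussian subordination, studied by Griffiths and Span\`o \cite{GS}. The new content here is the case of unequal speeds. Pal checks that \eqref{pal} has mass one by counting the visits of a random walk, and that computation suggested Definition~\ref{defchain}.

(ii) Let $B$ be a Brownian motion in $\mathbb R^n$, and let $B^*$ be the point where it first hits the ellipsoid $\sum y_i^2/r_i^2=1$, starting inside or outside. Put $\sigma_i=\max_jr_j^2/r_i^2$ and $z_i=B_i(0)^2/r_i^2$. For $A\subseteq\{1,\dots,n\}$, let $\omega^A_z$ be $\omega_z$ with $\delta_i=3/2$ on $A$ and $\delta_i=1/2$ off $A$. Proposition~\ref{besq} gives, for bounded $f$,
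\[
E\Bigl[f\bigl((B^*/r)^2\bigr)\prod_{i\in A}B_i^*\,;\ B\text{ hits the ellipsoid}\Bigr]=\omega_z^A(f)\prod_{i\in A}B_i(0).
\]
Indeed, reflection cancels the paths on which a coordinate in $A$ has vanished, and a killed Brownian motion weighted by its position is a three-dimensional Bessel process. These identities determine the harmonic measure of the ellipsoid.

The classical description of that measure is by Lam\'e's ellipsoidal harmonics \cite{Hob}. The closest earlier result we know for other dimensions is due to Volkmer \cite{Vol}. In our terms, he solves the interior Dirichlet problem for $\delta_i>0$ and distinct speeds by a series in products of Stieltjes polynomials. Such series have terms of both signs and depend on accessory parameters that are defined only implicitly. Proposition~\ref{besq} is a positive representation, and Proposition~\ref{weights} involves no eigenvalue problem.

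(iii) The link between a BESQ process and a linear birth and death chain through gamma variables, which underlies Lemma~\ref{link} and \eqref{Qhat}, is that of Miclo and Patie \cite{MP}. It concerns fixed times. What we add is the chain $N$, which turns it into an identity for hitting laws. Lemma~\ref{fischer} is Fischer's classical argument, and the proof of Lemma~\ref{diag} is modeled on Ferrers' polynomial potentials of ellipsoids; see \cite{KL}.

For $v_i\equiv1$, Proposition~\ref{fixed} is the formula of Griffiths and Tavar\'e \cite{Gr,Tav}. Barbour, Ethier and Griffiths \cite{BEG} and Sant, Jenkins and Ruggiero \cite{SJR} obtained mixtures governed by birth and death chains for Wright--Fisher models with selection. There the drift is changed, while here the diffusion matrix changes too. Frequency processes with unequal variances appear in genetics in \cite{Gil} and, with a moment dual, in \cite{GMP}.

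(iv) We do not determine the joint law of $\varsigma_a$ and $\mu(\varsigma_a)$, and we do not treat indices with zero or negative coefficients. For unequal speeds, \eqref{series} is a series and not a single product as in \eqref{pal}. This is to be expected, since the harmonic measure of an ellipse already involves elliptic functions.
\end{remarks}

The rest of this section fixes notation and describes the auxiliary processes. Section~\ref{hitting} proves Propositions~\ref{market} and~\ref{besq}, using harmonic polynomials inside the simplex and potentials outside it. Section~\ref{secweights} proves Proposition~\ref{weights}, and Section~\ref{sectrans} proves Proposition~\ref{fixed}.

\subsection{Notation}\label{notation}

We write $\Rp=[0,\infty)^n$ and $\Zp=\{0,1,\dots\}^n$, with unit vectors $e_i$. The unit simplex and its oblique face are
\[
\usimp=\{y\in\Rp:|y|\le1\},\qquad \Sigma=\{y\in\Rp:|y|=1\}.
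\]
Products, quotients and inequalities of vectors are coordinatewise. For vectors $\alpha$ and $j$ we put $y^\alpha=\prod y_i^{\alpha_i}$, $j!=\prod j_i!$ and $(\alpha)_j=\prod(\alpha_i)_{j_i}$, where $(b)_m=b(b+1)\cdots(b+m-1)$. The integral of $f$ against a measure $\pi$ is $\pi(f)$. The symbol $\|\cdot\|$ is the supremum norm of a function or the total variation norm of a measure. On $\Zp$,
\[
\Delta_i^+f(k)=f(k+e_i)-f(k),\qquad \Delta_i^-f(k)=f(k)-f(k-e_i).
\]

For $\alpha\in\Rp$, let $\gamma_\alpha$ be a vector of independent gamma variables with shapes $\alpha_i$ and scale one. Shape zero gives the constant $0$, and random shapes are understood conditionally. If $|k|+d>0$, then $D_k$ is the law of $\gamma_{k+\delta}/|\gamma_{k+\delta}|$. This vector is independent of $|\gamma_{k+\delta}|$, and
\begin{equation}\label{moments}
D_k(y^j)=\frac{(k+\delta)_j}{(|k|+d)_{|j|}} .
\end{equation}
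When $d=0$, the undefined $D_0$ always has coefficient zero. We also use the measures
\[
\phi_k(dy)=\prod_{i=1}^n\frac{y_i^{k_i+\delta_i-1}}{\Gamma(k_i+\delta_i)}\,dy_i,
\]
where a factor with $k_i+\delta_i=0$ means the unit mass at $0$. For $u,r>0$,
\begin{equation}\label{phi}
P(\gamma_{k+\delta}/u\in dy)=u^{|k|+d}e^{-u|y|}\phi_k(dy),\qquad
\phi_k(r\usimp)=\frac{r^{|k|+d}}{\Gamma(|k|+d+1)} .
\end{equation}

\subsection{The auxiliary processes}

\subsubsection{Bessel-square processes}
The facts recalled here are in \cite[Chapter XI]{RY}. The process $Z$ of Proposition~\ref{besq} is the pathwise unique solution of
\begin{equation}\label{sde}
dZ_i=\sigma_i\delta_i\,ds+\sqrt{2\sigma_iZ_i}\,dB_i .
\end{equation}
We denote its semigroup by $P_s$. Its generator is
\[
\mathcal L=\sum_i\sigma_i\mathcal B_i,\qquad \mathcal B_i=y_i\partial_i^2+\delta_i\partial_i .
\]
For $u>0$, the process $u^{-1}Z(u\,\cdot)$ also has the semigroup $P_s$. One has
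\begin{equation}\label{laplace}
E_ye^{-\theta Z_i(s)}=(1+\sigma_is\theta)^{-\delta_i}\exp\Bigl(-\frac{y_i\theta}{1+\sigma_is\theta}\Bigr).
\end{equation}
Equivalently,
\begin{equation}\label{poisson}
Z(s)\overset{d}=s\sigma\gamma_{J+\delta},\qquad\text{with independent } J_i\sim\operatorname{Poisson}\bigl(y_i/(\sigma_is)\bigr).
\end{equation}
The sum $\zeta=|Z/\sigma|$ is a BESQ process of dimension $2d$ run at speed $1/2$. Hence the hitting time $\tau_0$ of the origin, from a nonzero point, is infinite if $d\ge1$ and finite if $d<1$. In the latter case $\zeta^{1-d}$ is a local martingale up to $\tau_0$. If $d=0$, the origin is absorbing. If $d>0$, then $\zeta$ is unbounded, so $\tau<\infty$ when $|z|<1$.

\subsubsection{Wright--Fisher diffusions}\label{wf}
For $f$ smooth near $\Sigma$, let $\mathcal A_if$ be the restriction to $\Sigma$ of $\mathcal B_i[f(y/|y|)]$. For a monomial of degree $\ell=|j|$,
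\begin{equation}\label{Ai}
\mathcal A_iy^j=\ell(\ell+1)y^{j+e_i}-\ell(2j_i+\delta_i)y^j+j_i(j_i-1+\delta_i)y^{j-e_i}.
\end{equation}
The operator $\mathcal A=\frac12\sum_i\mathcal A_i$ generates the Wright--Fisher diffusion with mutation parameters $\delta$. On $\Sigma$ it sends $y^j$ to $-\frac12\ell(\ell+d-1)y^j$ plus terms of lower degree. So for $\lambda>0$ and a polynomial $g$, there is a polynomial $f$ with $(\lambda-\mathcal A)f=g$ on $\Sigma$. By the maximum principle, $\lambda\|f\|\le\|g\|$ on $\Sigma$.

\subsubsection{Birth and death chains}\label{chains}
Consider one coordinate of $K$, drop the index $i$, and put $b=\sigma-1$. The classical generating function of a linear birth and death chain with immigration is
\begin{equation}\label{pgf}
E\bigl[(1-\lambda)^{K(t)}\mid K(0)=k\bigr]=(1+br\lambda)^{-\delta}(1-\lambda_t)^k,\qquad
r=1-e^{-t},\quad \lambda_t=\frac{e^{-t}\lambda}{1+br\lambda}.
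\end{equation}
We prescribe the marginals
\begin{equation}\label{entrance}
E(1-\lambda)^{K(t)}=(1+b\lambda)^{-\delta}\exp\Bigl(-\frac{ze^{-t}\lambda}{1+b\lambda}\Bigr),\qquad t\in\mathbb R .
\end{equation}
By \eqref{laplace} these are mixed Poisson laws. They are consistent with \eqref{pgf}, because $1+b\lambda_t=(1+b\lambda)/(1+br\lambda)$. So they define a chain indexed by $\mathbb R$. The process $e^t(K(t)-b\delta)$ is a martingale, and therefore converges almost surely as $t\to-\infty$. By \eqref{entrance} the limit is $z$.

To construct $N$, take a standard gamma process $\gamma(\cdot)$ and put
\begin{equation}\label{defN}
N(t)=\min\{m\ge-1:\gamma((m+d)^+)\ge e^{-t}\}.
\end{equation}
For $m+d>1$, the ratio $\gamma(m+d-1)/\gamma(m+d)$ has the law Beta$(m+d-1,1)$ and is independent of $\gamma$ on $[m+d,\infty)$. Thus $N$ is a Markov chain with the required rates, and $e^tN(t)\to1$ as $t\to-\infty$ by the law of large numbers. For $0\le j\le m$ with $j+d\ge1$,
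\begin{align}
P(N(t)=j)&=\frac{e^{-u}u^{j+d-1}}{\Gamma(j+d)},\qquad u=e^{-t},\label{Nlaw}\\
P(N(t)=j\mid N(0)=m)&=\frac{\Gamma(m+d)}{\Gamma(j+d)(m-j)!}\,e^{-(j+d-1)t}(1-e^{-t})^{m-j}.\label{Ntrans}
\end{align}
The first formula follows from \eqref{defN}, and the second solves the forward equations. The chain $N$ ends at $-1$ if $d>1$, at $0$ if $0<d\le1$, and at $1$ if $d=0$.

The difference $|K|-N$ moves by unit steps, and near $t=-\infty$ it has the sign of $|z|-1$. So $T>-\infty$, and this sign persists until $T$. By \eqref{pgf}, $P(K(t)=0\mid K(0)=k)\to\sigma^{-\delta}>0$ for every $k\in\Zp$. L\'evy's zero--one law then shows that $K$ visits $0$ at arbitrarily large times. It follows that
\begin{equation}\label{Tfinite}
T<\infty\ \text{ a.s. if $|z|<1$ and $d>0$, or if $|z|>1$ and $d\le1$.}
\end{equation}

\begin{lemma}\label{link}
{\rm(a)} If $Z(0)=z$ and $K$ is as in Definition~\ref{defchain}, then $Z(e^t)\overset d=e^t\gamma_{K(t)+\delta}$ for $t\in\mathbb R$.

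{\rm(b)} Let $K(0)=k$, $Z(0)\overset d=\gamma_{k+\delta}$ and $s=e^t-1\ge0$. Let $J$ have independent binomial coordinates with parameters $k_i$ and $1/(1+\sigma_is)$. Then
\[
Z(s)\overset d=e^t\gamma_{K(t)+\delta}\overset d=(1+\sigma s)\gamma_{J+\delta}.
\]
\end{lemma}

\begin{proof}
It suffices to treat one coordinate. The Laplace transform of $e^t\gamma_{K(t)+\delta}$ at $\theta$ is $E(1-\lambda)^{K(t)+\delta}$, where $1-\lambda=1/(1+\theta e^t)$. Inserting \eqref{entrance} gives \eqref{laplace} with $s=e^t$, which proves (a). In (b), formulas \eqref{laplace} and \eqref{pgf} and the binomial theorem show that all three transforms equal
$(1+\sigma s\theta)^k(1+\theta+\sigma s\theta)^{-k-\delta}$.
\end{proof}

\section{Market weights at the hitting time of an index}\label{hitting}

We begin with the time change of \cite{FK}, which reduces the problem to $Z$.

\begin{proof}[Proof of Proposition~\ref{market}, given Proposition~\ref{besq}]
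By \eqref{vsm}, $S/S(0)$ is the stochastic exponential of a process with bounded drift and variance. Hence $S$ never vanishes. Put
\[
\Lambda(t)=\frac{\min_jc_jv_j}{2a}\int_0^tS(r)\,dr .
\]
The martingales $\int\sqrt{\Lambda'}\,dW_i$ are orthogonal and have the common bracket $\Lambda$. They therefore equal $B_i\circ\Lambda$ for independent Brownian motions $B_i$, defined on an extension of the probability space. By pathwise uniqueness, $cX(t)/a=Z(\Lambda(t))$, where $Z$ solves \eqref{sde} from $z$.

Since $S>0$, we have $\Lambda(\infty)\le\tau_0$. If $\Lambda(\infty)<\infty$, then $\liminf S(t)=0$, so $Z(\Lambda(\infty))=0$. Thus $\Lambda(\infty)=\tau_0$ in all cases. (Conversely, since $\int_0^{\tau_0}ds/\zeta(s)=\infty$, inverting this time change constructs $V(\delta;v)$.) Consequently
\[
\{\varsigma_a<\infty\}=\{\tau<\tau_0\},\qquad\text{and on this event }\ \eta(\varsigma_a)=Z(\tau).
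\]
If $d\ge1$, or $d=0$, or $|z|>1$, this event is $\{\tau<\infty\}$, and Proposition~\ref{besq} applies directly.

In the remaining case let $p=P_z(\tau_0<\tau)$. By the strong Markov property at $\tau_0$, the required law is $\omega_z-p\,\omega_0$. The process $\psi(Z)=\zeta^{1-d}$ is a bounded martingale up to $\tau\wedge\tau_0$. Hence $\psi(z)=\omega_z(\psi)-p\,\omega_0(\psi)$, which gives $p$.
\end{proof}

\subsection{Harmonic polynomials and the exit law from inside}

Let $h$ be a polynomial with $\mathcal Lh=0$, and with $h(0)=0$ if $d=0$. Optional stopping gives
\begin{equation}\label{ost}
h(y)=E_y[h(Z(\tau));\ \tau<\infty],\qquad y\in\usimp .
\end{equation}

\begin{lemma}\label{fischer}
Every polynomial $f$ agrees on $\Sigma$ with such an $h$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the space of polynomials of degree at most $\deg f$, required to vanish at $0$ if $d=0$. The linear map $q\mapsto\mathcal L[(1-|y|)q]$ sends $\mathcal P$ into itself. It is injective by \eqref{ost}, and hence onto. Choose $q$ whose image is $-\mathcal L[|y|f]$, and take $h=|y|f+(1-|y|)q$.
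\end{proof}

Write $h=\sum_\ell h_\ell$, with $h_\ell$ homogeneous of degree $\ell$. Since $\mathcal L$ lowers the degree by one, $\mathcal Lh_\ell=0$ for each $\ell$. For a polynomial $q$ put $\widehat q(k)=Eq(\gamma_{k+\delta})$, so that $y^j$ becomes $(k+\delta)_j$. Define
\begin{equation}\label{defH}
H(k,m)=\sum_\ell\frac{\widehat{h_\ell}(k)}{(m+d)_\ell},\qquad |k|\le m,\quad m+d>0 .
\end{equation}

\begin{lemma}\label{harm}
The generator of $(K,N)$ annihilates $H$ at every state with $|k|<m$. Moreover, $H$ is bounded, and $H(k,|k|)=D_k(h)$.
\end{lemma}

\begin{proof}
The generator of $K$ is
\[
Q=\sum_i\sigma_i\bigl[(k_i+\delta_i)\Delta_i^+-k_i\Delta_i^-\bigr]-\sum_i(k_i+\delta_i)\Delta_i^+ .
\]
We have $(k_i+\delta_i)\Delta_i^+(k+\delta)_j=j_i(k+\delta)_j$ and $\Delta_i^-(k+\delta)_j=j_i(k+\delta)_{j-e_i}$. So the operator in square brackets sends $(k+\delta)_j$ to $j_i(j_i-1+\delta_i)(k+\delta)_{j-e_i}$, which is the transform of $\mathcal B_iy^j$. Therefore
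\begin{equation}\label{Qhat}
Q\widehat{h_\ell}=\widehat{\mathcal Lh_\ell}-\ell\,\widehat{h_\ell}=-\ell\,\widehat{h_\ell}.
\end{equation}
On the other hand, for $m+d>1$,
\[
(m+d-1)\Bigl[\frac1{(m+d-1)_\ell}-\frac1{(m+d)_\ell}\Bigr]=\frac{\ell}{(m+d)_\ell}.
\]
The contributions of $K$ and $N$ thus cancel in each term of \eqref{defH}. The only state with $|k|<m$ and $m+d\le1$ is $(0,1)$ when $d=0$, and it is absorbing.

Finally, let $\gamma'$ be an independent gamma variable of shape $m-|k|$. The Dirichlet moment formula gives
\[
H(k,m)=Eh\Bigl(\frac{\gamma_{k+\delta}}{|\gamma_{k+\delta}|+\gamma'}\Bigr).
\]
The argument of $h$ lies in $\usimp$, and it has the law $D_k$ when $m=|k|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{besq} for $|z|<1$]
Let $f$ be a polynomial, and take $h$ and $H$ as above. On $\{T>t\}$ we have $|K(t)|<N(t)$, and from time $t$ until $T$ the chain stays in a finite set. By \eqref{Tfinite}, $T$ can be infinite only if $d=0$. The chain is then absorbed at $(0,1)$, where $H=h(0)=0$. So Lemma~\ref{harm} and optional stopping give
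\[
E[H(K(t),N(t));\ T>t]=E[D_{K(T)}(f);\ t<T<\infty].
\]
Let $t\to-\infty$. Since $N(t)\to\infty$ and $K(t)/N(t)\to z$, formula \eqref{defH} shows that $H(K(t),N(t))\to h(z)$. Bounded convergence yields $h(z)=\omega_z(f)$. By \eqref{ost}, the two measures in the proposition agree on polynomials, and so they are equal.
\end{proof}

\subsection{Potentials and the hitting law from outside}

Outside the simplex we replace polynomials by the potentials
\[
GF=\int_0^\infty P_sF\,ds
\]
of bounded Borel functions $F$ that vanish off $\usimp$. Call such an $F$ \emph{admissible} if $d>1$ or $\phi_0(F)=0$.

\begin{lemma}\label{pot}
If $F$ is admissible, then $\int_0^\infty|P_sF(y)|\,ds\le C(1+|y|)$, and $GF$ is continuous. If $F$ is not admissible, then $\int_0^sP_rF(y)\,dr$ is unbounded in $s$.
\end{lemma}

\begin{proof}
Use \eqref{poisson} with $s\ge1$. The event $J\ne0$ has probability at most $|y|/s$. Given $J=j\ne0$, the probability that $Z(s)\in\usimp$ is at most $s^{-d-1}$, by \eqref{phi}. Given $J=0$, the mean of $F(Z(s))$ is $\sigma^{-\delta}s^{-d}\int F(y')e^{-|y'/\sigma|/s}\phi_0(dy')$. Since $\int_\usimp|y'|\,\phi_0(dy')=d/\Gamma(d+2)\le d$, we obtain
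\[
\bigl|P_sF(y)-e^{-|y/\sigma|/s}\sigma^{-\delta}s^{-d}\phi_0(F)\bigr|\le\|F\|\bigl(d\,s^{-d-1}+|y|s^{-d-2}\bigr).
\]
The integral of the right-hand side over $[1,\infty)$ is at most $\|F\|(1+|y|)$. This gives both assertions about integrals. Each $P_sF$, $s>0$, is continuous by \eqref{poisson}. So $GF$ is continuous by dominated convergence.
\end{proof}

To an admissible $F$ we attach the lattice function
\[
\tF(k,m)=\frac{\Gamma(m+d)}{(m-|k|)!}\int F(y)(1-|y|)^{m-|k|}\phi_k(dy)\qquad\text{if }|k|\le m\text{ and }m+d\ge1,
\]
and we put $\tF(k,m)=0$ at all other states. The next two lemmas compute its potential for $(K,N)$, first from infinity and then from the diagonal $\{|k|=m\}$.

\begin{lemma}\label{free}
We have $E\int_{\mathbb R}|\tF(K(t),N(t))|\,dt<\infty$ and
\[
E\int_{\mathbb R}\tF(K(t),N(t))\,dt=GF(z).
\]
The absolute convergence also holds on $[0,\infty)$ for the chain started from any state.
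\end{lemma}

\begin{proof}
Dirichlet's integral gives $|\tF(k,m)|\le\|F\|/(m+d)$. The mean time spent at a level $m\ge0$ with $m+d>1$ is at most $1/(m+d-1)$, so these levels contribute a convergent series. At the other levels $\tF$ vanishes, by admissibility, unless $d=0$, $m=1$ and $k\ne0$. In that case $P(K(t)\ne0)\le E|K(t)|\le Ce^{-t}$. This bound is integrable on $[0,\infty)$, and its product with $P(N(t)=1)=\exp(-e^{-t})$ is integrable on $\mathbb R$. Absolute convergence follows.

Put $u=e^{-t}$. By \eqref{Nlaw} and \eqref{phi},
\begin{align*}
E\tF(k,N(t))&=\sum_{m\ge|k|}e^{-u}u^{m+d-1}\int F(y)\frac{(1-|y|)^{m-|k|}}{(m-|k|)!}\,\phi_k(dy)\\
&=u^{|k|+d-1}\int F(y)e^{-u|y|}\phi_k(dy)=e^t\,EF(e^t\gamma_{k+\delta}).
\end{align*}
If $d<1$ and $k=0$, we have added the term $m=0$, which vanishes because $\phi_0(F)=0$. By independence and Lemma~\ref{link}(a), $E\tF(K(t),N(t))=e^tP_{e^t}F(z)$. Now integrate over $t$.
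\end{proof}

\begin{lemma}\label{diag}
Let $m=|k|$, and suppose that $m+d>0$. For the chain started from $(k,m)$,
\[
E\int_0^\infty\tF(K(t),N(t))\,dt=D_k(GF).
\]
\end{lemma}

\begin{proof}
Let $Z$, $J$ and $s=e^t-1$ be as in Lemma~\ref{link}(b). Put $F_s(y)=F((1+\sigma s)y)$, which vanishes for $|y|>1/(1+s)$. Define
\[
A_s(r)=\sum_{j\le k}P(J=j)\int_{|y|\le r}F_s(y)\frac{(r-|y|)^{m-|j|}}{(m-|j|)!}\,\phi_j(dy),\qquad r>0 .
\]
This is a polynomial in $r$ on $[1,\infty)$. We show that both sides of the asserted identity equal $\Gamma(m+d)\int_0^\infty A_s(1)\,ds$.

\emph{Step 1: The left-hand side.} For $u>0$ let $\Phi_s(u)=u^{-d}EF(Z(s)/u)$. Lemma~\ref{link}(b) and \eqref{phi} give two expansions:
\begin{align}
\Phi_s(u)&=\sum_{j\le k}P(J=j)\,u^{|j|}\int F_s(y)e^{-u|y|}\phi_j(dy)\label{first}\\
&=\sum_{l\in\Zp}P(K(t)=l)\,u^{|l|}e^{-(|l|+d)t}\int F(y)e^{-ue^{-t}|y|}\phi_l(dy).\notag
\end{align}
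Both are entire in $u$, because $\phi_l(\usimp)=1/\Gamma(|l|+d+1)$. Multiply them by $e^u$ and compare the coefficients of $u^m$. This gives
\begin{equation}\label{coef}
A_s(1)=\sum_{|l|\le m}P(K(t)=l)\,e^{-(|l|+d)t}\int F(y)\frac{(1-e^{-t}|y|)^{m-|l|}}{(m-|l|)!}\,\phi_l(dy).
\end{equation}
Next, write $1-e^{-t}|y|=(1-e^{-t})+e^{-t}(1-|y|)$. The binomial theorem and \eqref{Ntrans} show that, for $|l|\le m$,
\[
E\tF(l,N(t))=\Gamma(m+d)\,e^{-(|l|+d-1)t}\int F(y)\frac{(1-e^{-t}|y|)^{m-|l|}}{(m-|l|)!}\,\phi_l(dy).
\]
As before, the term added when $d<1$ and $l=0$ is a multiple of $\phi_0(F)=0$. For $|l|>m$ the left-hand side is zero. Comparison with \eqref{coef} gives
\[
E\tF(K(t),N(t))=\Gamma(m+d)\,e^tA_s(1).
\]
Since $ds=e^t\,dt$, the left-hand side of the lemma has the stated value.

\emph{Step 2: A bound.} We claim that there are $C,\varepsilon>0$, not depending on $r$ or $s$, such that
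\begin{equation}\label{bound}
|A_s(r)|\le C(1+r)^m(1+s)^{-1-\varepsilon}+C(1+s)^{-\varepsilon}\,1\{r<1/(1+s)\}.
\end{equation}
For $j\ne0$, both $P(J=j)$ and $\phi_j(|F_s|)$ are $O((1+s)^{-1})$, which suffices. The term $j=0$ is at most $C(1+r)^m(1+s)^{-d}$ in absolute value. This suffices if $d>1$, and also if $0<d\le1$ and $r<1/(1+s)$. If $d=0$, the term vanishes because $F(0)=0$.

It remains to treat $j=0$ when $0<d\le1$ and $r\ge1/(1+s)$. Here $\phi_0(F_s)=(1+\sigma s)^{-\delta}\phi_0(F)=0$. We may therefore replace $(r-|y|)^m$ by $(r-|y|)^m-r^m$, whose absolute value is at most $m(1+r)^m|y|$. This gains a factor $(1+s)^{-1}$ and proves \eqref{bound}.

\emph{Step 3: The right-hand side.} Put
\[
A(r)=\frac{r^{m+d-1}}{\Gamma(m+d)}\int_\Sigma GF(ry)\,D_k(dy).
\]
This is continuous on $(0,\infty)$ by Lemma~\ref{pot}. For $u>0$, that lemma and the scaling of $Z$ give
\[
\int_0^\infty e^{-ur}A(r)\,dr=u^{-m-d}E\,GF(\gamma_{k+\delta}/u)=u^{-m-d-1}\int_0^\infty EF(Z(s)/u)\,ds .
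\]
The last expression is $\int_0^\infty u^{-m-1}\Phi_s(u)\,ds$. By \eqref{first}, $u^{-m-1}\Phi_s(u)$ is the Laplace transform of $A_s$. By \eqref{bound} we may apply Fubini's theorem, and uniqueness of Laplace transforms gives $A(r)=\int_0^\infty A_s(r)\,ds$ for almost every $r$. Both sides are continuous on $[1,\infty)$, again by \eqref{bound}. So they agree at $r=1$, where $\Gamma(m+d)A(1)=D_k(GF)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{besq} for $|z|>1$]
Before time $T$ we have $|K|>N$, and hence $\tF(K,N)=0$. The strong Markov property at $T$ and Lemmas~\ref{free} and~\ref{diag} give
\begin{equation}\label{sweep}
GF(z)=\omega_z(GF)\qquad\text{for every admissible }F .
\end{equation}
We show that this identifies $\omega_z$.

Let $f$ be continuous on $\usimp$, let $\lambda>0$, and let $O(s)=\int_0^s1\{|Z(r)|<1\}\,dr$. Define
\[
\Xi(s)=\int_s^\infty\lambda e^{-\lambda(O(r)-O(s))}f(Z(r))\,dO(r),\qquad U_\lambda(y)=E_y\Xi(0).
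\]
Then $|\Xi|\le\|f\|$ and $d\Xi=\lambda(\Xi-f(Z))\,dO$. The conditional mean of $\Xi(s)$ given the path up to time $s$ is $U_\lambda(Z(s))$. Taking expectations, we get
\[
U_\lambda-P_sU_\lambda=\int_0^sP_rF\,dr,\qquad F(y)=\lambda\bigl(f(y)-U_\lambda(y)\bigr)1\{|y|<1\}.
\]
The left-hand side is bounded, so $F$ is admissible by Lemma~\ref{pot}. Hence $U_\lambda=GF+\kappa$, where $\kappa=\lim_{s\to\infty}P_sU_\lambda$. By \eqref{poisson}, $|P_sU_\lambda(y)-P_sU_\lambda(0)|\le2\|f\|\,|y|/s$, so $\kappa$ is a constant.

If $d>1$, then $|P_sU_\lambda|\le\lambda\|f\|\int_s^\infty P_r1_\usimp\,dr\to0$, so $\kappa=0$. If $d\le1$, then $\omega_z$ has mass one by \eqref{Tfinite}. In both cases \eqref{sweep} gives
\begin{equation}\label{Ulambda}
U_\lambda(z)=\omega_z(U_\lambda).
\end{equation}

The process $|Z|$ is the sum of a constant drift and a continuous martingale whose bracket grows at rate at least $2|Z|$. By the law of the iterated logarithm, it enters $[0,1)$ immediately when $Z$ starts on $\Sigma$. Thus $\inf\{s:O(s)>0\}=\tau$ almost surely from every $y$ with $|y|\ge1$. It follows that, for such $y$,
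\[
U_\lambda(y)\to E_y[f(Z(\tau));\ \tau<\infty]\qquad\text{as }\lambda\to\infty .
\]
On $\Sigma$ this limit is $f(y)$. Bounded convergence in \eqref{Ulambda} completes the proof.
\end{proof}

\section{A formula for the mixing weights}\label{secweights}

\begin{proof}[Proof of Proposition~\ref{weights}]
\emph{Step 1: Occupation times.} Put $u=e^{-t}$ and $\lambda=1-\theta$ in \eqref{entrance}. For one coordinate, with $\beta=1-1/\sigma$, the right-hand side becomes
\[
\sigma^{-\delta}e^{-uz/\sigma}(1-\beta\theta)^{-\delta}\exp\Bigl(\frac{uz}{\sigma^2}\,\frac{\theta}{1-\beta\theta}\Bigr).
\]
Expanding in $\theta$ and multiplying over the coordinates, we find
\[
P(K(t)=k)=\sigma^{-\delta}e^{-u|z/\sigma|}\sum_{j\le k}u^{|j|}\frac{(z/\sigma^2)^j}{j!}\,\frac{(j+\delta)_{k-j}}{(k-j)!}\,(1-1/\sigma)^{k-j}.
\]
Multiply by $P(N(t)=|k|)$ from \eqref{Nlaw} and integrate against $du/u$. The result is \eqref{defg}. So $g_z(k)$ is the mean time that $(K,N)$ spends at $(k,|k|)$.

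In the same way, \eqref{pgf} and \eqref{Ntrans} with $r=1-e^{-t}$ show that $M(k,l)$ is the mean time spent at $(l,|l|)$ by the chain started from $(k,|k|)$. These times are finite for $k,l\in\mathcal K$, as in the proof of Lemma~\ref{free}.

\emph{Step 2: First visits.} Let $q(k)$ be the total jump rate at $(k,|k|)$. Let $\Pi(k,l)$ be the probability that, after leaving this state, the chain next meets the diagonal at $(l,|l|)$. Since $N$ is nonincreasing, $\Pi(k,l)=0$ for $|l|>|k|$.

The mean number of visits to $(l,|l|)$ is $q(l)$ times the mean time spent there. Each visit to the diagonal is either the first one or the successor of another one. Therefore, for $k,l\in\mathcal K$,
\begin{align*}
g_z(l)q(l)&=w_z(l)+\sum_{j\in\mathcal K}g_z(j)q(j)\Pi(j,l),\\
M(k,l)q(l)&=1\{k=l\}+\sum_{j\in\mathcal K}M(k,j)q(j)\Pi(j,l).
\end{align*}
Put $R(j,l)=q(j)(1\{j=l\}-\Pi(j,l))$. The second identity says that $MR$ is the identity matrix. Both factors are block triangular with finite blocks, so $R=M^{-1}$. The first identity is then \eqref{series}. The assertions about $w_z(0)$ follow from \eqref{Tfinite}, and from the fact that $N\ge1$ when $d=0$.

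\emph{Step 3: Convergence.} Let $\bar\sigma=\max_i\sigma_i$ and $\bar b=\bar\sigma-1$. Then
\[
\sum_l|R(k,l)|\le2q(k)\le4\bar\sigma(|k|+d).
\]
For small $\varepsilon$ of either sign, $\varepsilon/(1-b\varepsilon)$ is nondecreasing in $b\in[0,\bar b]$. So \eqref{entrance} gives
\[
P(|K(t)|=m)\le(1+\varepsilon)^{-m}E(1+\varepsilon)^{|K(t)|}\le(1+\varepsilon)^{-m}(1-\bar b|\varepsilon|)^{-d}e^{\kappa u},\qquad
\kappa=\frac{|z|\,\varepsilon}{1-\bar b\varepsilon}.
\]
Integrating against \eqref{Nlaw}, we obtain for $m\ge2$
\[
\sum_{|k|=m}g_z(k)\le\frac{(1-\bar b|\varepsilon|)^{-d}(1-\kappa)^{1-d}}{m+d-1}\,\bigl[(1+\varepsilon)(1-\kappa)\bigr]^{-m}.
\]
Now $(1+\varepsilon)(1-\kappa)=1+(1-|z|)\varepsilon+O(\varepsilon^2)$. This exceeds $1$ if $\varepsilon$ is small and has the sign of $1-|z|$, and \eqref{tail} follows.
\end{proof}

\subsection{Equal speeds}\label{equal}

Suppose that all $\sigma_i=1$, and read the chains backward, as functions of $u=e^{-t}$. Then $K_i$ is a Poisson process of rate $z_i$. By \eqref{defN}, $N$ moves as a Poisson process of rate one from any state $m\ge0$ with $m+d\ge1$. So $|K|-N$ is a random walk that steps up at rate $|z|$ and down at rate $1$, and $T$ marks the end of its \emph{last} sojourn at zero.

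A sojourn has mean length $1/(1+|z|)$, and it is the last one with probability $\bigl|1-|z|\bigr|/(1+|z|)$. Hence, for $|k|+d\ge1$,
\begin{align*}
w_z(k)&=\bigl|1-|z|\bigr|\int_0^\infty e^{-u|z|}\frac{(uz)^k}{k!}\,\frac{e^{-u}u^{|k|+d-1}}{\Gamma(|k|+d)}\,du\\
&=\bigl|1-|z|\bigr|\,\frac{\Gamma(2|k|+d)}{\Gamma(|k|+d)}\,\frac{z^k}{k!}\,(1+|z|)^{-2|k|-d}.
\end{align*}
This recovers \eqref{pal}. It also shows that, when $v_i=c_i=1$, formula \eqref{pal} holds for all $\delta_i\ge0$ and all positive $a\ne S(0)$, with two amendments. The first factor is replaced by its absolute value. If $d<1$, the coefficient of $D_0$ is the one that makes the total mass equal to $\min(1,|z|^{1-d})$. The second amendment follows from Proposition~\ref{market} and \eqref{Tfinite} when $d>0$, since here $\omega_0=D_0$ and $\psi=1$ on $\Sigma$. When $d=0$ the coefficient is zero, and the total mass is as stated because $|Z|$ is a martingale that ends at $0$.

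\section{Transition law of the market weights}\label{sectrans}

Let $\min_iv_i=1$ and $\xi=\mu(0)$. The generator of $X$ is $\frac12|y|\sum_iv_i\mathcal B_i$. So, by It\^o's formula, the laws $\pi_t$ of $\mu(t)$ satisfy
\begin{equation}\label{forward}
\pi_t(f)=f(\xi)+\int_0^t\pi_r(\mathcal Mf)\,dr,\qquad \mathcal M=\frac12\sum_iv_i\mathcal A_i,
\end{equation}
for all polynomials $f$. We show that the mixture in Proposition~\ref{fixed} solves this equation, and that the solution is unique. Let $\widetilde Q$ be the generator of $\tK$.

\begin{lemma}\label{inter}
Let $f$ be a polynomial and $\bar f(k)=D_k(f)$. Then $\widetilde Q\bar f(k)=D_k(\mathcal Mf)$ whenever $|k|+d>0$.
\end{lemma}

\begin{proof}
Put $\alpha=k+\delta$ and $\alpha_0=|k|+d$. We first prove that
\begin{equation}\label{onei}
(\alpha_0-1)\bigl[\alpha_i\Delta_i^+-k_i\Delta_i^-\bigr]\bar f(k)=D_k(\mathcal A_if),
\end{equation}
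where the left-hand side is read as $0$ if $\alpha_0=1$. It suffices to take $f=y^j$ with $\ell=|j|\ge1$. By \eqref{moments}, the left-hand side is
\[
\frac{\alpha_0(\alpha_0-1)(\alpha)_{j+e_i}}{(\alpha_0)_{\ell+1}}
-\frac{(\alpha_0-1)(\alpha_i+k_i)(\alpha)_j}{(\alpha_0)_\ell}
+\frac{k_i(\alpha-e_i)_j}{(\alpha_0)_{\ell-1}} .
\]
This expression does vanish if $\alpha_0=1$, since then $k_i=0$ or $\alpha=e_i$. From its three terms subtract, in order, the integrals of the three terms of \eqref{Ai}. The differences are $\bar f(k)$ times
\[
(\alpha_0-\ell-1)(\alpha_i+j_i),\qquad \ell(2j_i+\delta_i)-(\alpha_0-1)(\alpha_i+k_i),\qquad(\alpha_0+\ell-1)(k_i-j_i).
\]
They add up to zero, which proves \eqref{onei}.

Since $\alpha_iD_{k+e_i}(dy)=\alpha_0\,y_iD_k(dy)$, we also have $\sum_i\alpha_i\Delta_i^+\bar f(k)=0$. Finally,
\[
\widetilde Q=\frac{\alpha_0-1}2\Bigl(\sum_iv_i\bigl[\alpha_i\Delta_i^+-k_i\Delta_i^-\bigr]-v_*\sum_i\alpha_i\Delta_i^+\Bigr),
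\]
where $v_*=\max_jv_j$ if $k=0$ and $d<1$, and $v_*=1$ otherwise. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{fixed}]
\emph{Step 1: The mixture solves \eqref{forward}.} The clock used to start $\tK$ is finite, because $e^t|K(t)|\to1$ as $t\to-\infty$. It turns the rates of $K$ into \eqref{rates}. As $t\downarrow0$ we have $|\tK(t)|\to\infty$ and $\tK(t)/|\tK(t)|\to\xi$. So $\bar f(\tK(t))\to f(\xi)$ by \eqref{moments}.

Outside the finite set $\{|k|\le1\}$, the jump chain of $\tK$ is that of $K$, which returns to this set after finitely many jumps. Hence $\tK$ does not explode. If $d=0$, it stops when $|k|=1$ and never visits $0$. By Lemma~\ref{inter}, both $\bar f$ and $\widetilde Q\bar f$ are bounded. Apply Dynkin's formula on $[\varepsilon,t]$ and let $\varepsilon\downarrow0$. This shows that $\sum_kP(\tK(t)=k)D_k$ satisfies \eqref{forward}.

\emph{Step 2: Uniqueness.} Fix $\lambda>0$. Let $\chi$ be the difference of the measures $\int_0^\infty e^{-\lambda t}\pi_t\,dt$ for our two solutions. Then $\chi((\lambda-\mathcal M)f)=0$ for polynomials $f$. By approximation in $C^2$, the same holds for every $f$ that is smooth near $\Sigma$.

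For $y\in\Sigma$ put $\rho(y)=1/|y/v|$ and $\nu(y)=\rho(y)\,y/v$. Then $\nu$ is a homeomorphism of $\Sigma$, and $1\le\rho\le\bar v$, where $\bar v=\max_iv_i$. In the variables $y_i/v_i$, the operator $v_i\mathcal B_i$ becomes $\mathcal B_i$. By homogeneity,
\[
\mathcal M(f\circ\nu)=\rho\cdot(\mathcal Af)\circ\nu .
\]
Given a polynomial $g$, choose $f$ as in Section~\ref{wf}, so that $(\lambda-\mathcal A)f=g$ and $\lambda\|f\|\le\|g\|$. Then
\[
(\lambda-\mathcal M)(f\circ\nu)=\rho\cdot g\circ\nu-(\rho-1)\,\lambda f\circ\nu .
\]
Integrating against $\chi$, we see that the signed measure $\chi'=\rho\chi$ satisfies
\[
|\chi'(g\circ\nu)|\le(1-1/\bar v)\,\|\chi'\|\,\|g\| .
\]
The functions $g\circ\nu$ are dense in $C(\Sigma)$. Hence $\|\chi'\|\le(1-1/\bar v)\|\chi'\|$, and so $\chi=0$. Both solutions are weakly continuous in $t$ by \eqref{forward}, and they have the same Laplace transform. They therefore agree for every $t>0$.
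\end{proof}

\end{document}
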